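\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\grad}{grad}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\fp}{\mathfrak p}
\newcommand{\ff}{\mathfrak f}\newcommand{\fm}{\mathfrak m}
\newcommand{\R}{\mathbb R}\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{ques}{Question}

\begin{document}

\title{The instability of collapsing homogeneous Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Ricci flow on a compact homogeneous space either converges, after normalization, to an Einstein metric, or has an unstable singularity. In the second case the flow collapses all fibers of a fibration at once, while arbitrarily small perturbations of the initial metric become singular only near a prescribed fiber, keep positive volume, and violate any given lower bound on the Ricci curvature. Nothing is assumed about the isotropy representation or the stability of the fiber. On the Wallach spaces, every invariant metric is a limit of metrics with such local singularities.

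\vspace{2mm}\noindent Key words and phrases: Ricci flow, homogeneous space, Einstein metric, local singularity, Ricci curvature, generalized Wallach space.
\end{abstract}

\maketitle

\section*{Introduction}

For invariant metrics on a compact homogeneous space $M^n=G/H$, the Ricci flow equation
\begin{equation}\label{rf}
\frac{\partial}{\partial t}g(t)=-2\Ric_{g(t)}
\end{equation}
is a system of ordinary differential equations. Abiev, Arvanitoyeorgos, Nikonorov and Siasos \cite{AANS} determined the types of the singular points of the normalized system on generalized Wallach spaces, for almost all values of the parameters. In two of their three parameter regions no singular point is attracting, so a typical trajectory does not approach an Einstein metric. Trajectories of this kind underlie the results of \cite{BW,CW,AN} on the loss of positive curvature. For general $G/H$, B\"ohm \cite{Bo} showed that every finite time singularity is of Type~I and is modeled on the product of an Einstein manifold and a flat space. For immortal homogeneous solutions see \cite{CCZ}.

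Our aim is to decide whether these trajectories also describe the Ricci flow of nearby metrics that are not invariant. We show that they never do.

A trajectory that does not converge to an Einstein metric collapses the fibers of a fibration $\pi\colon M\to B$, all at the same time $T$. For a dense set of functions $f\ge0$ on $B$ with $\min f=0$, we construct Ricci flows $g_\e(t)$ such that $g_\e(0)\to g(0)$ smoothly and
\begin{equation}\label{idea}
g_\e(x,t)\approx g\bigl(x,\,t-\e f(\pi(x))\bigr)
\end{equation}
until just before the time $T$. Thus each fiber has its own delay. The main result is Theorem~\ref{main}: the flow $g_\e$ becomes singular only near the fibers over the zeros of $f$, its volume has a positive limit, and its Ricci curvature takes arbitrarily negative values as $\e\to0$. Theorem~\ref{wallach} applies this to generalized Wallach spaces.

The closest earlier results are constructions of local singularities for warped products \cite{Si,AK}, warped Berger metrics \cite{IKS} and multiply warped products \cite{IKMS}; see also \cite{CIKS}. They use an ansatz which the flow preserves and which controls the shape of the fibers. A general homogeneous fibration has no such ansatz. Moreover, its fiber may be an unstable Einstein manifold, and then errors can grow faster than the perturbation \eqref{idea} itself. We remove these errors by correcting the initial metric to high order in $\e$. This is possible because, when $f$ is a matrix coefficient of $G$, each correction solves a finite-dimensional system, which can be integrated backwards in time. Correcting an approximate solution to high order and then applying a crude stability estimate is a familiar scheme in adiabatic problems (cf.\ \cite{Fi}).

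\section{Homogeneous Ricci flows with finite extinction time}

Let $G$ be a compact connected Lie group and $H$ a closed subgroup. Fix an $\Ad(G)$-invariant inner product $Q$ on $\fg$, put $\fp=\fh^\perp$, and identify invariant metrics on $M=G/H$ with $\Ad(H)$-invariant inner products on $\fp$. We exclude tori, whose invariant metrics are flat. Let $g(t)$, $0\le t<T$, be a maximal invariant solution of \eqref{rf}. It extends to slightly negative times as well. By \cite{Bo} we have $T<\infty$. Throughout,
$$\sigma=T-t,\qquad \tau=-\log\sigma,\qquad {}'=\partial_\tau=\sigma\partial_t .$$

We use the following known result. Its first part is the Type~I estimate of \cite{Bo}. The second part, also recorded in \cite{Bo}, follows from the convergence of Type~I blow-ups to nonflat shrinking solitons \cite{Na,EMT} and the rigidity of homogeneous gradient solitons \cite{PW}.

\begin{theorem}\label{known}
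We have $|\Rm|\le C/\sigma$. For all sequences $\sigma_i\to0$ and $x_i\in M$, the pointed flows $(M,\sigma_i^{-1}g(T+\sigma_is),x_i)$ subconverge smoothly to a complete homogeneous flow, defined for $s<0$, with universal cover
$$\bigl(E^k\times\R^{n-k},\ |s|\,g_E+dy^2\bigr).$$
Here $E$ is compact, $k\ge2$ and $\Ric_{g_E}=\frac12g_E$.
\end{theorem}

If $R$ is the scalar curvature, then $\sigma R$ is continuous in $t$ and has limit values $k/2$. Hence $k$ does not depend on the sequence. Put $m=n-k$.

By Shi's estimates and Perelman's noncollapsing theorem \cite{Pe}, the metrics $g(t)/\sigma$ have uniformly bounded geometry. For a time-dependent tensor field $u$ on $M$ we write $u=\mathcal O(\sigma^a)$ if
$$\bigl|(\sigma\partial_t)^i(\sqrt\sigma\,\nabla)^ju\bigr|_{g(t)}\le C_{ij}\,\sigma^a\qquad\text{for all } i,j\ge0 .$$

A smooth tensor field is {\it $G$-finite} if its $G$-translates span a finite-dimensional space. By the Peter--Weyl theorem such fields are dense, and each isotypic component of the space of tensor fields of a given type is finite-dimensional.

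\section{Description of the collapsing fibration}

We will need to know that the model $E$ does not depend on the sequence. This refinement of \cite{Bo} is only a tool for us, and we claim no novelty for it. We prove it in the form needed later.

\begin{lem}\label{split}
There is an $\Ad(H)$-invariant, $Q$-orthogonal decomposition $\fp=\ff\oplus\fm$ with $\dim\ff=k$ such that, as $t\to T$,
\begin{equation}\label{rates}
(\log g(v,v))'\to-1\ \text{ on }\ff\setminus0,\qquad (\log g(v,v))'\to0\ \text{ on }\fm\setminus0,
\end{equation}
uniformly in $v$. In every blow-up limit, $\ff$ and $\fm$ converge to the tangent spaces of $E$ and $\R^m$. In particular, their $g(t)$-angle tends to $\pi/2$.
\end{lem}

\begin{proof}
Consider $P=2\sigma\Ric$ as an endomorphism of $\fp$. In every blow-up limit it is the projection onto $TE$, which is independent of time. So $P^2-P\to0$ and $P'\to0$. For $v\ne0$ put $\varphi=g(Pv,v)/g(v,v)=-(\log g(v,v))'$. Then, uniformly in $v$,
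$$-o(1)\le\varphi\le1+o(1),\qquad \varphi'=-\varphi(1-\varphi)+o(1).$$
Thus for every $\eta\in(0,1/2)$ there is $t_\eta$, independent of $v$, such that $\varphi\to0$ as soon as $\varphi<1-\eta$ at some time after $t_\eta$. It follows that either $\varphi\to0$ or $\varphi\to1$, and that the second convergence is uniform.

In these two cases $g(v,v)=\sigma^{o(1)}$ and $g(v,v)=\sigma^{1+o(1)}$ respectively. Hence the vectors of the second kind, together with $0$, form an $\Ad(H)$-invariant subspace $\ff$. Let $\fm$ be its $Q$-orthogonal complement. On $\fm$ the convergence $\varphi\to0$ is uniform, because the $Q$-unit sphere is compact and $\varphi<1-\eta$ is an open condition. So $\ff$ and $\fm$ approach the spectral subspaces of $P$ for the eigenvalues near $1$ and near $0$. These have dimensions $k$ and $m$, and the lemma follows.
\end{proof}

\begin{lem}\label{fiber}
There is a closed subgroup $K\supset H$ with Lie algebra $\fk=\fh\oplus\ff$ such that $F=K/H$ is connected. The metrics $q_F=g(t)|_\ff/\sigma$ stay in a compact set of $K$-invariant metrics on $F$, and their limit points satisfy $\Ric=\frac12q_F$. Moreover,
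\begin{equation}\label{bracket}
|[X,Y]_\fp|_{g(t)}\le C\sigma^{-1/2}|X|_{g(t)}|Y|_{g(t)}\qquad(X,Y\in\fp).
\end{equation}
\end{lem}

\begin{proof}
Let $\xi=\sigma^{1+o(1)}$ be the least eigenvalue of $g(t)$ relative to $Q$. For an orthonormal basis $e_i$ of $\fp$ and the Killing form $\mathcal B$ we have \cite[Ch.~7]{Be}
\begin{equation}\label{scal}
R=-\frac12\sum_i\mathcal B(e_i,e_i)-\frac14\sum_{i,j}|[e_i,e_j]_\fp|^2 .
\end{equation}
Since $R>0$ near $T$, the bracket has norm at most $C\xi^{-1/2}$. The same bound then holds for the Nomizu map, which represents the Levi-Civita connection. For fixed $X,Y\in\ff$ we get $|[X,Y]_\fp|^2\le\sigma^{1+o(1)}$, so $[X,Y]_\fp\in\ff$. Thus $\fk$ is a subalgebra. Let $F$ be the orbit of the origin under the corresponding connected subgroup.

Regard the second fundamental form $\mathrm{II}_t$ of $F$ as a map $\ff\times\ff\to\fp/\ff$. For fixed $X,Y$ the norm of $\mathrm{II}_t(X,Y)$ is at most $\sigma^{1/2+o(1)}$, so $\mathrm{II}_t(X,Y)\to0$ in $\fp/\ff$ by \eqref{rates}. Its time derivative is the class of $(\partial_t\nabla)(X,Y)$. The blow-up limits have parallel Ricci tensor, so $|\partial_t\nabla|\le3|\nabla\Ric|=o(\sigma^{-3/2})$. Integrate from $t$ to $T$, comparing norms at different times by \eqref{rates}. This gives
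$$|\mathrm{II}_t|_{g(t)}\le o(\sigma^{-1/2})\int_0^1\lambda^{-3/4}\,d\lambda=o(\sigma^{-1/2}).$$
By the Gauss equation and Lemma~\ref{split}, the Ricci curvature of $(F,q_F)$ tends to $1/2$. So $F$ is compact, and we let $K$ be its stabilizer in $G$.

The volume of $(F,q_F)$ is bounded above by Bishop's inequality. It is bounded below because $F$ has bounded second fundamental form in a manifold of bounded geometry. By \cite[Theorem~A]{BWZ}, a sequence of invariant unit volume metrics on a compact homogeneous space subconverges if its scalar curvatures lie in a compact subset of $(0,\infty)$ and its traceless Ricci tensors tend to zero. Hence $q_F$ stays in a compact set. Therefore $\xi\ge\sigma/C$, which gives \eqref{bracket}.
\end{proof}

Put $B=G/K$ and let $\pi\colon M\to B$ be the projection.

\begin{theorem}\label{structure}
As $t\to T$, the metrics $g(t)|_\ff/\sigma$ converge to an Einstein metric $g_F$ on $F$, and $g(t)|_\fm$ converges to a $G$-invariant Riemannian metric $g_B$ on $B$. In Theorem~\ref{known}, $E$ is always the universal cover of $(F,g_F)$.
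\end{theorem}

\begin{proof}
{\it The contracted system.} Pull back the inner product $g(t)/\sigma$ and the bracket of $\fg$ by the map which fixes $\fk$ and multiplies $\fm$ by $\sqrt\sigma$. The inner product becomes $q=(q_F,q_B,c)$, with blocks
$$q_F=g|_\ff/\sigma,\qquad q_B=g|_\fm,\qquad c=g|_{\ff\times\fm}/\sqrt\sigma .$$
By Lemma~\ref{split}, $|c|_q\to0$. The bracket changes only on $\fm\times\fm$, where it becomes $\sqrt\sigma[\cdot,\cdot]_\fm+\sigma[\cdot,\cdot]_\fk$. So it differs from the bracket of the unimodular group $G_0=K\ltimes\fm$, with $\fm$ abelian, by a term of norm at most $\sigma^{1/2+o(1)}$. Let $\Ric^0$ and $R^0$ be the curvatures of invariant metrics on $G_0/H$. The Ricci tensor is quadratic in the bracket, so by \eqref{bracket}
\begin{equation}\label{system}
q_F'=q_F-2\Ric^0(q)|_\ff,\qquad q_B'=-2\Ric^0(q)|_\fm,\qquad c'=\tfrac12c-2\Ric^0(q)|_{\ff\times\fm},
\end{equation}
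up to errors of $q$-norm $O(e^{-\tau/3})$.

The group $Z$ of $K$-equivariant linear automorphisms of $\fm$ acts on $G_0$ by automorphisms. Every element of $K$ has the form $(\exp X)h$ with $h\in H$ and $X$ in a bounded subset of $\ff$. By \eqref{bracket}, $\Ad(K)$ is therefore uniformly bounded on $(\fm,q_B)$. So $q_B$ is uniformly equivalent to its $K$-average, and $(q_F,q_B)$ stays in a compact set modulo $Z$.

At a limit point modulo $Z$ we have $\Ric^0=(\frac12q_F,0,0)$, so $R^0=k/2=R(F,q_F)$. On the other hand, \eqref{scal} gives $R^0=R(F,q_F)-\sum|S_i|^2$. Here $S_i$ is the $q_B$-symmetric part of $\ad e_i|_\fm$, and $e_i$ is an orthonormal basis of $\ff$. Hence the limit $q_B$ is $K$-invariant, and $G_0/H$ is then the Riemannian product $F\times\R^m$.

{\it The block $c$ decays exponentially.} Since $-1\in Z$, the mixed block of $\Ric^0$ vanishes for $c=0$. So the last equation of \eqref{system} reads $c'=Lc+o(|c|)+O(e^{-\tau/3})$, with $L$ depending on $(q_F,q_B)$. At a limit point, $c$ represents the variation of $F\times\R^m$ given by $q_F+\sum(dy_i+r\omega_i)^2$ at $r=0$, for some $1$-forms $\omega_i$ on $F$. The corresponding variation of $\Ric(\cdot,\partial_{y_i})$ is $\frac12d^*d\,\omega_i$. Thus $L=\frac12-d^*d$ there. On an Einstein manifold with constant $1/2$, the nonzero eigenvalues of $d^*d$ on $1$-forms are at least $1$. So this limit $L$ is self-adjoint and has no eigenvalue in $(-1/2,1/2)$.

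We claim that, for large $\tau$,
\begin{equation}\label{three}
|c(\tau)|\le\tfrac12\max\{|c(\tau-3)|,|c(\tau+3)|\}+e^{-\tau/4}.
\end{equation}
Suppose this fails at $\tau_i\to\infty$. Divide $c(\tau_i+\cdot)$ by $|c(\tau_i)|$ and pass to a limit modulo $Z$, using $q_F',q_B'\to0$. We obtain a solution of $c'=Lc$, with constant $L$, such that $|c(0)|=1$ and $|c(\pm3)|\le2$. But $|c(3)|^2+|c(-3)|^2\ge e^3>8$. This proves \eqref{three}. Applied to $\sup_{[\tau,\infty)}|c|$, it gives $|c|\le Ce^{-\omega\tau}$ for some $\omega\in(0,1/4)$.

{\it Convergence.} Let $\Psi(q_F,q_B)=R^0(q_F,q_B,0)+\frac12\log\det q_F$. This function is real analytic and $Z$-invariant. In the standard complete metric on the space of inner products, \eqref{system} now gives
$$(q_F,q_B)'=2\grad\Psi+O(e^{-\omega\tau}).$$
The limit points modulo $Z$ are critical, and an analytic function has finitely many critical values on a compact set. So $\Psi$ tends to a limit $\Psi_\infty$. By the {\L}ojasiewicz inequality, $|\Psi_\infty-\Psi|^\alpha\le C|\grad\Psi|$ for large $\tau$, with $\alpha\in(1/2,1)$. Put $D=\Psi_\infty-\Psi+C_1e^{-2\omega\tau}$. For large $C_1$,
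$$D'\le-|\grad\Psi|^2-e^{-2\omega\tau},\qquad D>0,\qquad D^\alpha\le C\bigl(|\grad\Psi|+e^{-\omega\tau}\bigr).$$
Hence $|(q_F,q_B)'|\le-C(D^{1-\alpha})'$. The curve $(q_F,q_B)$ has finite length, so it converges.

Finally, the rescaled brackets and inner products converge to those of $F\times\R^m$. So do the curvature tensor and all its covariant derivatives at the origin. These determine the universal cover of a homogeneous space, which proves the last assertion.
\end{proof}

In particular, if $m=0$, the normalized flow converges to an Einstein metric. If $m>0$, it does not.

\section{The study of the linearized flow}

Let $\Delta_L=\Delta+\cdots$ be the Lichnerowicz Laplacian of $g(t)$. For symmetric $2$-tensors consider the equation
\begin{equation}\label{lin}
w'=\sigma\Delta_Lw+\phi .
\end{equation}
We call a real number {\it critical} if it equals $p/2-\nu$, where $p\in\{0,1,2\}$ and $\nu$ is an eigenvalue of $-\Delta_L$ on symmetric $p$-tensors of $(E,g_E)$. By Theorem~\ref{structure} there is only one $E$, so the critical numbers form a countable set.

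\begin{lem}\label{apriori}
Let $a$ be noncritical and put $\|w\|_a=\sup_{M\times[0,T)}\sigma^a|w|_{g(t)}$. There is $C$ such that every smooth solution of \eqref{lin} with $\|w\|_a<\infty$ satisfies
$$\|w\|_a\le C\bigl(\sup|w(0)|+\|\phi\|_a\bigr).$$
\end{lem}

\begin{proof}
Otherwise there are solutions with $\|w_i\|_a=1$, $w_i(0)\to0$ and $\|\phi_i\|_a\to0$. Choose $(x_i,t_i)$ at which $\sigma^a|w_i|\ge1/2$. By the maximum principle, $t_i\to T$. Put $\sigma_i=T-t_i$, rescale the flow as in Theorem~\ref{known}, and multiply $w_i$ by $\sigma_i^{a-1}$. Interior parabolic estimates give a limit. After lifting, it is a nonzero solution of $\partial_sw=\Delta_Lw$ on $(E\times\R^m,|s|g_E+dy^2)$, $s<0$, with $|w|\le|s|^{-a}$.

The components of $w$ are tensors of degree $p=0,1,2$ on $E$, depending on $(y,s)$. Let $u(y,s)$ be the coefficient of an eigentensor with eigenvalue $\nu$, and put $\mu=p/2-\nu$. Then $v=|s|^{-\nu}u$ satisfies
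$$\partial_sv=\Delta_yv,\qquad |v|\le C|s|^{\mu-a}.$$
If $\mu<a$, then $v\to0$ uniformly as $s\to-\infty$, and $v=0$ by the maximum principle. If $\mu>a$, then $v\to0$ uniformly as $s\to0$. In that case the convolution of the bounded function $v(\cdot,s)$ with a Gaussian vanishes, and the Fourier transform gives $v=0$. Thus $w=0$, a contradiction.
\end{proof}

The next lemma is where $G$-finiteness is essential. Its proof follows the theory of exponential dichotomies (cf.\ \cite{Co}).

\begin{lem}\label{solve}
Let $a$ be noncritical and let $\mathcal W$ be a finite sum of isotypic components of the space of symmetric $2$-tensor fields. If $\phi(t)\in\mathcal W$ and $\phi=\mathcal O(\sigma^{-a})$, then \eqref{lin} has a solution $w(t)\in\mathcal W$ on $[0,T)$ with $w=\mathcal O(\sigma^{-a})$.
\end{lem}

\begin{proof}
The operator $\Delta_L$ commutes with $G$, so \eqref{lin} is a linear ordinary differential equation in $\mathcal W$. Let $\mathcal S\subset\mathcal W$ consist of the initial values of the solutions with $\phi=0$ and $\|w\|_a<\infty$. Choose a complement $\mathcal U$ of $\mathcal S$.

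Let $\chi_i(t)\in[0,1]$ be cutoff functions which vanish near $T$ and equal $1$ on intervals exhausting $[0,T)$. Solving backwards, we find a solution with source $\chi_i\phi$ which vanishes near $T$. Subtracting a solution with initial value in $\mathcal S$, we get $w_i$ with $w_i(0)\in\mathcal U$ and $\|w_i\|_a<\infty$.

Suppose that $w_i(0)$ is unbounded. Divide by $\sup|w_i(0)|$ and pass to a subsequence. By Lemma~\ref{apriori}, the limit solves the equation with $\phi=0$, has finite norm, and starts in $\mathcal U\setminus0$. This is impossible. So $w_i(0)$ is bounded, and by Lemma~\ref{apriori} a subsequence converges to a solution of \eqref{lin} with $\|w\|_a<\infty$. Interior Schauder estimates and the equation give the bounds for derivatives.
\end{proof}

\section{Ricci flows with a variable time shift}

From now on $m>0$, and $f$ is a nonconstant $G$-finite function on $B$ with $\min f=0$. We also write $f$ for $f\circ\pi$. For small $\e\ge0$ put
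$$\widetilde g(x,t)=g\bigl(x,t-\e f(x)\bigr),\qquad \theta=\e/\sigma .$$
We look for $\bar g=\widetilde g+w$ solving the Ricci--DeTurck equation \cite{DT}
$$\partial_t\bar g=-2\Ric_{\bar g}+\mathcal L_W\bar g,\qquad W^l=\bar g^{ij}\bigl(\Gamma(\bar g)-\Gamma(\widetilde g)\bigr)^l_{ij}.$$
After multiplication by $\sigma$, it takes the form
\begin{equation}\label{nonlin}
w'=\mathcal F(\theta,t,w):=\sigma\bigl(-2\Ric_{\bar g}+\mathcal L_W\bar g-\partial_t\widetilde g\bigr).
\end{equation}
The differential of $\mathcal F$ in $w$ at $\theta=0$, $w=0$ is $\sigma\Delta_L$.

\begin{lem}\label{error}
We have $df=\mathcal O(1)$. For bounded $\theta$ and small $|w|$, the operator $\mathcal F$ is quasilinear and uniformly elliptic with respect to $g(t)/\sigma$, and its coefficients have uniformly bounded derivatives in $x$, $\tau$, $\theta$ and $w$. Moreover,
\begin{equation}\label{small}
\mathcal F(\theta,t,0)=\theta\cdot\mathcal O(\sigma^{1/2}),
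\end{equation}
and the $\theta$-derivatives of the last factor are also $\mathcal O(\sigma^{1/2})$.
\end{lem}

\begin{proof}
By Theorem~\ref{structure}, a $g(t)$-unit vector of $\fp$ has the form $\sigma^{-1/2}X+Y$ with $X\in\ff$ and $Y\in\fm$ bounded in the norm $Q$. Lift tensor fields to functions on $G$. A covariant derivative is then the sum of a left-invariant derivative and the action of the Nomizu map. By \eqref{bracket}, each covariant derivative costs at most a factor $C\sigma^{-1/2}$. The first derivative of $f$ costs only a constant, since $Xf=0$. So $df=\mathcal O(1)$.

The shifted time $s=t-\e f$ satisfies $T-s=\sigma(1+\theta f)$. By the Type~I bounds, $\widetilde g$ is therefore uniformly equivalent to $g(t)$, and its scaled derivatives are bounded. This proves the statement on the coefficients.

For $w=0$ we have $W=0$, so at a point $x$
$$\mathcal F(\theta,t,0)=-2\sigma\bigl(\Ric_{\widetilde g}-\Ric_{g(s)}\bigr),\qquad s=t-\e f(x).$$
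By the chain rule, this is a smooth function, with uniform bounds, of $\theta f$, $\theta\sqrt\sigma\,df$ and $\theta\sigma\nabla^2f$. It vanishes when the last two arguments vanish, because then $\widetilde g$ and $g(s)$ have the same $2$-jet at $x$. Both arguments are $\theta\cdot\mathcal O(\sigma^{1/2})$.
\end{proof}

Fix $\kappa\in(0,1/2)$ such that none of the numbers $j-\kappa$, $j=1,2,\dots$, is critical. The {\it residual} of a tensor $w^*$ is $(w^*)'-\mathcal F(\theta,t,w^*)$.

\begin{lem}\label{formal}
There are tensors $w_j=\mathcal O(\sigma^{\kappa-j})$, independent of $\e$, with the following property. For every $N$ the residual of $w^*=\sum_{j=1}^N\e^jw_j$ is $\theta^{N+1}\mathcal O(1)$ in the region where $\theta$ is sufficiently small.
\end{lem}

\begin{proof}
Write $w^*=\sum\theta^ju_j$ with $u_j=\sigma^jw_j$, and expand \eqref{nonlin} in $\theta$ at fixed $t$. The coefficient of $\theta^j$ gives
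\begin{equation}\label{wj}
w_j'=\sigma\Delta_Lw_j+\sigma^{-j}\phi_j,
\end{equation}
where $\phi_j$ is the coefficient of $\theta^j$ in $\mathcal F(\theta,t,\sum_{i<j}\theta^iu_i)$. Suppose that each $u_i$ with $i<j$ is $\mathcal O(\sigma^\kappa)$ and lies in a finite sum of isotypic components independent of $t$.

The term of $\phi_j$ containing no $u_i$ is $\mathcal O(\sigma^{1/2})$ by \eqref{small}. The other terms are multilinear in the $u_i$ and their scaled derivatives, with coefficients $\mathcal O(1)$. Hence $\phi_j=\mathcal O(\sigma^\kappa)$.

Next, $\partial_\theta^i\widetilde g|_{\theta=0}=(-\sigma f)^i\partial_t^ig$. So $\phi_j$ is obtained from $f,u_1,\dots,u_{j-1}$ by $G$-equivariant multilinear differential operators with at most $j$ arguments. It therefore also lies in a fixed finite sum of isotypic components. Lemma~\ref{solve} with $a=j-\kappa$ solves \eqref{wj} and completes the induction. The estimate of the residual is Taylor's formula.
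\end{proof}

\begin{theorem}\label{shift}
There is a family of metrics $g_\e(0)$, smooth in $\e\ge0$, with $g_0(0)=g(0)$ and the following property. For every $\delta\in(0,1]$ and all small $\e>0$, the Ricci flow $g_\e(t)$ exists on $[0,T-\delta\e]$. On this interval $g_\e(t)=\Phi_t^*(\widetilde g+w)$ for diffeomorphisms $\Phi_t$, and
\begin{equation}\label{close}
\sum_{j=0}^2\sigma^{j/2}|\nabla^jw|_{g(t)}\le C_\delta\,\e^{\kappa/2},\qquad d_{g_B}(\pi\circ\Phi_t,\pi)\le C_\delta\,\e^{\kappa/2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $I=[t_1,t_2]\subset[0,T-\delta\e]$ be an interval on which $\sigma$ changes by at most a factor $2$. We use parabolic H\"older norms, with a fixed exponent $\alpha$, for the time $\tau$ and the metric $g(t)/\sigma$. Tensors are measured by $g(t)$. Consider the map
$$w\longmapsto\bigl(w(t_1),\ w'-\mathcal F(\theta,t,w)\bigr),\qquad C^{2+\alpha,1+\alpha/2}\to C^{2+\alpha}\times C^{\alpha,\alpha/2}.$$
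By Lemma~\ref{error} and Schauder theory on manifolds of bounded geometry, its differential at $0$ has a uniformly bounded inverse. Its second differential is uniformly bounded near $0$.

The inverse function theorem gives constants $r_0>0$ and $A>1$, depending on $\delta$ but not on $I$ or $\e$, with the following property. Let $w^*$ have norm at most $r_0$ and residual $\rho$, and let $w_0$ be an initial value with $r:=\|w_0-w^*(t_1)\|+\|\rho\|\le r_0$. Then \eqref{nonlin} has a solution on $I$ with $w(t_1)=w_0$ and $\|w-w^*\|\le Ar$. Over $J$ consecutive intervals we get
\begin{equation}\label{crude}
\|w-w^*\|\le(2A)^J\bigl(\text{initial difference}+\sup\|\rho\|\bigr),
\end{equation}
and the solution exists provided the right side is at most $r_0$.

Take $A$ for $\delta=1$. Put $\Lambda=\log_2(2A)$ and $\beta=\kappa/(2\Lambda)$, and choose $N$ with $\beta(N+1)\ge\Lambda+1$. Define
$$g_\e(0)=\widetilde g(0)+\sum_{j=1}^N\e^jw_j(0).$$

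{\it The range $\sigma\ge\e^{1-\beta}$.} Here $\theta\le\e^\beta$. Take $w^*$ from Lemma~\ref{formal}. Its norm is at most $C\theta\sigma^\kappa\le C\e^\kappa$. By \eqref{crude},
$$\|w-w^*\|\le C\e^{-\Lambda}\e^{\beta(N+1)}\le C\e,$$
so $\|w\|\le C\e^\kappa$.

{\it The range $\e\le\sigma\le\e^{1-\beta}$.} Take $w^*=0$. By \eqref{small} its residual is at most $C\e^{1/2}$. So \eqref{crude} gives $\|w\|\le C\e^{-\beta\Lambda}\e^\kappa=C\e^{\kappa/2}$.

{\it The range $\delta\e\le\sigma\le\e$.} Again take $w^*=0$. Both the constants and the number of intervals depend only on $\delta$, so $\|w\|\le C_\delta\e^{\kappa/2}$.

The solution is smooth by parabolic regularity. If $\Phi_t$ is the flow of $-W$, then $\Phi_t^*\bar g$ is the Ricci flow starting at $g_\e(0)$. We have $|W|\le C_\delta\e^{\kappa/2}\sigma^{-1/2}$, and $|d\pi|$ is bounded by Theorem~\ref{structure}. Integration in $t$ gives the second estimate in \eqref{close}.
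\end{proof}

\section{Singularities of the perturbed flows}

We can now prove the main result.

\begin{theorem}\label{main}
Let $g(t)$ be an invariant Ricci flow on a compact homogeneous space $G/H$, and suppose that the normalized flow does not converge to an Einstein metric. Then $g(t)$ collapses the fibers $F^k$ of a fibration $\pi\colon G/H\to B$, with $\dim B>0$, at a finite time $T$. For every nonconstant $G$-finite function $f$ on $B$ with $\min f=0$ there are maximal Ricci flows $g_\e(t)$, $0\le t<T_\e$, such that $g_\e(0)\to g(0)$ smoothly and the following hold as $\e\to0^+$.

1) $T_\e=T+o(\e)$.

2) For every $a>0$ and all small $\e$, the curvature of $g_\e(t)$ stays bounded on $\{f\circ\pi\ge a\}$ as $t\to T_\e$.

3) $\displaystyle\lim_{t\to T_\e}\vol(g_\e(t))=\e^{k/2}\Bigl(\vol(F,g_F)\int_Bf^{k/2}\,d\vol_{g_B}+o(1)\Bigr)>0$.

4) The infimum of the Ricci curvature of $g_\e$ over $G/H\times[0,T_\e)$ tends to $-\infty$.
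\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{structure}. Take the flows of Theorem~\ref{shift}. Fix $\delta$, put $t_\delta=T-\delta\e$, and identify $g_\e(t_\delta)$ with $\bar g(t_\delta)$ by $\Phi_{t_\delta}$. This changes $\pi$ only by $o(1)$. By \eqref{small}, \eqref{close} and Theorem~\ref{structure}, at the time $t_\delta$ we have uniformly
\begin{equation}\label{state}
R=\frac{k+o(1)}{2\e(\delta+f)},\qquad \pi_*d\vol=(1+o(1))\,\e^{k/2}(\delta+f)^{k/2}\vol(F,g_F)\,d\vol_{g_B}.
\end{equation}
In particular, $R>0$ from then on.

1) We already have $T_\e>T-\delta\e$. For the upper bound we find a conjugate heat kernel which concentrates near the thinnest fiber (for such concentration arguments cf.\ \cite{Ba}).

Embed $B$ in some $\R^d$. Let $U(\cdot,t)\colon M\to\R^d$ solve the heat equation along $g_\e$ with $U(\cdot,t_\delta)=\pi$. Since $(\partial_t-\Delta)|\nabla U|^2\le0$, we have $|\nabla U|\le C$, independently of $\e$. Let $t_\delta<t<\min\{T_\e,T+\e\}$, and let $\nu_s$ be the conjugate heat kernel measures based at $(x,t)$. These are probability measures, and $U(x,t)=\int\pi\,d\nu_{t_\delta}$. From $(\partial_t-\Delta)|U|^2=-2|\nabla U|^2$ we get
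\begin{equation}\label{var}
\int_M|\pi-U(x,t)|^2\,d\nu_{t_\delta}\le C(t-t_\delta)\le C\e .
\end{equation}
So $U$ stays in a tubular neighborhood of $B$, and its nearest point projection to $B$ is homotopic to $\pi$.

Every map homotopic to $\pi$ is surjective. Otherwise, by homotopy lifting, the identity of $M$ would be homotopic to a map that misses a fiber, contradicting the invariance of the degree mod $2$. Hence we can choose $x$ so that $U(x,t)$ projects to a zero of $f$. Then \eqref{var} gives $\nu_{t_\delta}\{f\le\delta\}=1-o(1)$.

Put $Y(s)=\int R\,d\nu_s$. By \eqref{state}, $Y(t_\delta)\ge k/(5\delta\e)$. Also
$$\frac{dY}{ds}=2\int|\Ric|^2\,d\nu_s\ge\frac2nY^2 .$$
Since $Y$ is finite up to the time $t$, we get $t-t_\delta\le n/(2Y(t_\delta))\le2n\delta\e$. For $\delta<1/(2n)$ and small $\e$ this shows
\begin{equation}\label{time}
0<T_\e-t_\delta\le2n\delta\e .
\end{equation}
As $\delta$ is arbitrary, 1) follows.

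2) We use pseudolocality \cite[Theorem~10.3]{Pe}. It gives $\eta=\eta(n)>0$ with the following property. Suppose that at some time of a closed Ricci flow, a ball $B(x,r)$ has $|\Rm|\le r^{-2}$ and at least $1-\eta$ times the Euclidean volume. Then $|\Rm|(x)\le(\eta r)^{-2}$ for a further time $(\eta r)^2$, as long as the flow exists.

Let $f(x)\ge a/2$ and put $s=t_\delta-\e f(x)$, so that $a\e/2\le T-s\le C\e$. On the $g(s)$-ball of radius $\sqrt\e$ about $x$, the function $f$ varies by $O(\sqrt\e)$. On this ball $\bar g(t_\delta)$ is therefore $(1+o(1))$-bi-Lipschitz to $g(s)$. Its curvature there is at most $C/(a\e)$ for small $\e$, with $C$ independent of $\delta$. The metric $g(s)/(T-s)$ has bounded geometry. So pseudolocality applies with $r=r_a\sqrt\e$, where $r_a>0$ does not depend on $\delta$. Choose $\delta$ with $2n\delta<(\eta r_a)^2$. By \eqref{time},
\begin{equation}\label{bound}
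|\Rm|\le C_a/\e\qquad\text{on }\{f\ge a/2\}\times[t_\delta,T_\e).
\end{equation}
This proves 2).

3) The volume decreases after $t_\delta$, so \eqref{state} bounds its limit from above. By \eqref{time} and \eqref{bound}, the volume of $\{f\ge a/2\}$ decreases after $t_\delta$ at most by a factor $e^{-C_a\delta}$. Let first $\e\to0$, then $\delta\to0$, and finally $a\to0$.

4) The fibers of $(M,\bar g(t_\delta))$ have diameter $O(\sqrt\e)$, and the quotient norms induced by $d\pi$ converge uniformly to $g_B$. By \eqref{state}, these manifolds with their normalized volumes converge in the measured Gromov--Hausdorff sense to $(B,g_B)$ with a density proportional to $(\delta+f)^{k/2}$.

Fix $\lambda>0$ and suppose that $\Ric\ge-\lambda$ at the time $t_\delta$ for a sequence $\e\to0$. A lower Ricci bound passes to a smooth measured Gromov--Hausdorff limit as the same lower bound for the Bakry--\'Emery tensor \cite{LV,St}. Thus
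$$\Ric_{g_B}-\tfrac k2\nabla^2\log(\delta+f)\ge-\lambda g_B .$$
So $\nabla^2\log(\delta+f)\le C_\lambda g_B$, with $C_\lambda$ independent of $\delta$. Integrating along a shortest geodesic from a minimum point of $f$ to a maximum point, we get
$$\log\bigl(1+\delta^{-1}\max f\bigr)\le\tfrac12C_\lambda\operatorname{diam}(B)^2 .$$
This fails for small $\delta$. For such $\delta$ and all small $\e$, the metric $g_\e(t_\delta)$ has a Ricci eigenvalue below $-\lambda$.
\end{proof}

\begin{remark}
Let $\iota$ be an equivariant embedding of $B$ in an orthogonal representation of $G$. For any $z_0\in B$, the function $f(z)=|\iota(z)-\iota(z_0)|^2$ is $G$-finite and vanishes only at $z_0$. So the singular set can be confined to an arbitrarily small neighborhood of any one fiber.
\end{remark}

\section{The case of generalized Wallach spaces}

On a generalized Wallach space, the normalized flow of the diagonal metrics $(x_1,x_2,x_3)$ is a planar system depending on three parameters $(a_1,a_2,a_3)$. Consider the set of parameters in $(0,1/2)^3$ for which all singular points are nondegenerate. As in \cite{AANS}, let $O_1$ and $O_3$ be its components containing $(1/6,1/6,1/6)$ and $(1/6,1/4,1/3)$. The Wallach spaces $SU(3)/T^2$, $Sp(3)/Sp(1)^3$ and $F_4/Spin(8)$ have $a_1=a_2=a_3$ equal to $1/6$, $1/8$ and $1/9$. They belong to $O_1$, since the only degenerate value on the diagonal is $1/4$.

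\begin{theorem}\label{wallach}
Let $G/H$ be a generalized Wallach space with parameters in $O_1\cup O_3$, and let $\lambda>0$. Every $C^\infty$-neighborhood of every diagonal invariant metric, Einstein or not, contains a metric whose Ricci flow

1) becomes singular in finite time, while its curvature stays bounded on an open set and its volume has a positive limit;

2) has a Ricci eigenvalue below $-\lambda$ at some time.
\end{theorem}

\begin{proof}
By \cite[Theorem~6]{AANS}, the singular points are two saddles in the case $O_3$, and three saddles and a node in the case $O_1$. The node is unstable at $(1/6,1/6,1/6)$, and hence throughout $O_1$, since its eigenvalues are real and nonzero. So the trajectories converging to a singular point fill a set of measure zero. Theorem~\ref{main} applies to all other initial metrics, and these are dense.
\end{proof}

\begin{remark}
Invariant metrics of positive sectional curvature on $SU(3)/T^2$ keep positive Ricci curvature under the flow \cite{CW}. By Theorem~\ref{wallach}, each of them is a limit of positively curved metrics that lose it.
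\end{remark}

\begin{remark}
On spheres, the flow preserves positive sectional curvature of homogeneous metrics \cite{DGZ}. Scale the unit metric of $S^7$ by a factor $s$ along the fibers of $S^7\to S^4$. The vertical and horizontal Ricci eigenvalues are $2/s+4s$ and $12-6s$. So for $s<1/5$ the flow decreases $s$ and has no Einstein limit. Hence the conclusions of Theorem~\ref{wallach} also hold for every neighborhood of the metric with $s=1/5$, which is Jensen's positively curved Einstein metric.
\end{remark}

\section*{Conclusion}

By Theorem~\ref{main}, the simultaneous singularity of a compact homogeneous Ricci flow can persist under all small perturbations only if the flow shrinks to a point along an Einstein metric. Our perturbations are specially chosen, and we have not identified their singularity models. This leaves the following questions.

\begin{ques}
Can the flows $g_\e$ always be chosen to have a Type~I singularity modeled on $F\times\R^m$, along exactly one fiber?
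\end{ques}

\begin{ques}
Does the volume have a positive limit for a generic metric near $g(0)$?
\end{ques}

\begin{ques}
Does Theorem~\ref{main} extend to inhomogeneous Type~I flows that collapse a fibration? The proof of Lemma~\ref{solve} does not apply to them.
\end{ques}

\end{document}
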